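\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\Pol}{\mathcal{P}}

\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{On the virtual bi-orderability of 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a compact $3$-manifold. Boyer, Rolfsen and Wiest asked whether $\pi_1(M)$ always has a bi-orderable subgroup of finite index. This is known except for certain closed graph manifolds. We settle the remaining case and so answer the question affirmatively. The tool is a combination theorem for graphs of bi-orderable groups, whose proof shares features with a construction of Dovhyi and Muliarchyk. We also show that the group of a closed orientable $3$-manifold is virtually residually torsion-free nilpotent exactly when no prime summand is a Sol manifold.
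\end{abstract}

\section{Introduction}\label{sec:1}

By an \textbf{order} on a group $G$ we mean a linear order such that $x<y$ implies $uxv<uyv$ for all $u,v,x,y\in G$. If there is one, $G$ is \textbf{bi-orderable}. We call $G$ \textbf{residually torsion-free nilpotent} if each nontrivial element survives in some torsion-free nilpotent quotient. A group has a property \textbf{virtually} if some subgroup of finite index has it.

We shall use the following classical facts.

\begin{proposition}\label{basic}
\leavevmode
\begin{enumerate}
\item Residually torsion-free nilpotent groups are bi-orderable.
\item Both classes contain the free groups and are closed under subgroups, direct products and free products (for the last, see \cite{Vin,Mal}).
\item If an ordered group $Q$ acts on an ordered group $W$ by order-preserving automorphisms, then $W\rtimes Q$ has a \textbf{lexicographic} order: $wq>1$ if $q>1$, or if $q=1$ and $w>1$.
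\end{enumerate}
\end{proposition}

A nontrivial finitely generated bi-orderable group maps onto $\Z$, so many $3$-manifold groups have no order. Obstructions of this kind can disappear in a finite cover. In their study of orderable $3$-manifold groups, Boyer, Rolfsen and Wiest \cite{BRW} posed the following problem.

\begin{question}\label{q1}
Is the fundamental group of every compact connected $3$-manifold virtually bi-orderable?
\end{question}

They gave a positive answer for Seifert fibred manifolds and Sol manifolds. Most other cases follow from the theory of special cube complexes.

\begin{theorem}[Agol \cite{Agol}, Przytycki--Wise \cite{PW}]\label{special}
Let $M$ be a closed orientable irreducible $3$-manifold that is hyperbolic or has a hyperbolic piece in its JSJ decomposition. Then a subgroup of finite index in $\pi_1(M)$ embeds in a right-angled Artin group.
\end{theorem}

Right-angled Artin groups are residually torsion-free nilpotent \cite{DK}, hence bi-orderable. By geometrization, Question \ref{q1} is thus reduced to \textbf{graph manifolds}. In this paper the term means a closed orientable irreducible $3$-manifold, neither Seifert fibred nor Sol, all of whose JSJ pieces are Seifert fibred.

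Liu \cite{Liu} proved that a graph manifold is virtually special if and only if it has a nonpositively curved metric, so cubical methods stop there. A criterion of Perron and Rolfsen \cite{PR} covers the graph manifolds that virtually fibre over the circle, since a power of the monodromy is then a multitwist and acts unipotently on homology. However, there are graph manifolds with no fibred finite cover \cite{LW}. For these, the closest result known to us is that of Aschenbrenner and Friedl \cite{AF}: the group is virtually residually $p$ for all but finitely many primes $p$. This property does not give an order.

The group of a graph manifold is built from bi-orderable groups by amalgams and HNN extensions. These operations do not preserve bi-orderability, as the trefoil group and the Klein bottle group show; see Bergman \cite{Bergman} for orders on amalgams.

Our way around this difficulty has a parallel in the proof by Dovhyi and Muliarchyk \cite{DM} that the space of orders on a free group of rank two has no isolated points (see also \cite{Mul}). They realize an ordered group by an action on layers. The part of their construction that ours resembles is the following.

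\begin{enumerate}[label=Step \arabic*.,ref=\arabic*,leftmargin=*]
\item\label{step1} Let the group permute a linearly ordered set of layers. In \cite{DM} these are indexed by convex subgroups, and the action is conjugation.
\item\label{step2} Choose coset representatives, and record the action by a cocycle with values in the stabilizers.
\item\label{step3} Adjoin one free letter for each layer. Place the letters and the values of the cocycle in one ordered free product, and read off signs there.
\end{enumerate}

In \cite{DM} this serves to alter an existing order. We use similar steps to create one, and obtain a complete answer to Question \ref{q1}.

\begin{theorem}\label{main}
The fundamental group of every compact connected $3$-manifold is virtually bi-orderable.
\end{theorem}

The algebraic content is a combination theorem. Call a subgroup $C\leq Q$ \textbf{relatively convex} if the set $Q/C$ has a linear order invariant under left multiplication by $Q$.

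\begin{theorem}\label{comb}
Let $G$ be the fundamental group of a graph of bi-orderable groups. Suppose that a homomorphism from $G$ to a bi-orderable group $Q$ maps every edge group injectively onto a relatively convex subgroup of $Q$. Then $G$ is bi-orderable.
\end{theorem}

\begin{remark}
The homomorphism may have a large kernel on the vertex groups, and their orders need not agree on the edge groups. If every edge group is the centralizer of an element of $G$, the hypothesis is also necessary. Indeed, take $Q=G$, and order the cosets of a centralizer by identifying them with a conjugacy class.
\end{remark}

The same construction gives a stronger conclusion for all manifolds where it can hold. For geometric manifolds the next statement was already known; see \cite{Kob} and Theorem \ref{special}.

\begin{theorem}\label{nilmain}
Let $M$ be a closed connected orientable $3$-manifold. Then $\pi_1(M)$ is virtually residually torsion-free nilpotent if and only if no prime summand of $M$ is a Sol manifold.
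\end{theorem}

For Step \ref{step3} we need more than an arbitrary order on the free product: the order must be insensitive to the values of the cocycle. Such an order is constructed in Section \ref{sec:3}.

Section \ref{sec:4} carries out Steps \ref{step1} and \ref{step2}. The layers are the cosets of the images of the edge groups, and the cocycle enters twice, once for each end of an edge. This proves Theorem \ref{comb}.

In Section \ref{sec:5} we map a finite-index subgroup of a graph manifold group to a Heisenberg group, injectively on all JSJ tori, and deduce Theorem \ref{main}. In Section \ref{sec:6} we evaluate the free letters by polynomial functions of the layer and obtain Theorem \ref{nilmain}.

\section{Further notation}\label{sec:2}

\begin{enumerate}
\item We write $[g,h]=ghg^{-1}h^{-1}$. The group of upper unitriangular rational $n\times n$ matrices is $\UT_n(\Q)$.

\item A \textbf{chain} is a linearly ordered set. An \textbf{order embedding} of ordered groups is a strictly increasing homomorphism. Inner automorphisms are order embeddings.

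\item $F(X)$ is the free group with one letter $s_x$ for each $x\in X$. For a group $A$ we put $A[X]=A\ast F(X)$ and $A[s]=A\ast\langle s\rangle$.

\item If $X$ is a chain, $F(X)$ carries the \textbf{Magnus order}. Expand $w\neq1$ as a noncommutative power series by substituting $s_x\mapsto1+\xi_x$. Among the monomials of least degree that occur in $w-1$, take the lexicographically first. Then $w>1$ if its coefficient is positive. A strictly increasing map $X\to X'$ induces an order embedding $F(X)\to F(X')$.

\item In a graph of groups we fix an orientation of each edge $e$. We write $\iota_e,\tau_e$ for the embeddings of the edge group $G_e$ in its initial and terminal vertex groups. The \textbf{path group} is
\begin{equation}\label{path}
\Pi=\bigl\langle\, \mathop{\ast}_v G_v,\ t_e \ \bigm|\ \iota_e(g)\,t_e=t_e\,\tau_e(g)\ \text{ for all } e \text{ and all } g\in G_e\,\bigr\rangle .
\end{equation}
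The fundamental group $G$ is the quotient of $\Pi$ obtained by killing the $t_e$ along a maximal tree. The quotient map has a section \cite[I.5.1]{Serre}, so $G$ embeds in $\Pi$.
\end{enumerate}

\section{Free letters on a chain}\label{sec:3}

\begin{definition}
Let $A$ be a group and let $X,X'$ be chains. A homomorphism $\theta:A[X]\to A[X']$ is a \textbf{layer map} if it is the identity on $A$ and
\begin{equation*}
\theta(s_x)=a_x\,s_{\sigma(x)}\,b_x,\qquad x\in X,
\end{equation*}
for some strictly increasing $\sigma:X\to X'$ and some $a_x,b_x\in A$.
\end{definition}

The goal of this section is one order that all layer maps respect.

\begin{theorem}\label{letters}
Let $A$ be an ordered group and $X$ a chain. The order of $A$ extends to an order on $A[X]$ for which every layer map $A[X]\to A[X]$ is an order embedding.
\end{theorem}

We shall adjoin the letters one at a time, in increasing order. The next lemma describes a single step.

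\begin{lemma}\label{oneletter}
To every ordered group $A$ one can assign an order on $A[s]$, extending that of $A$, with the following property. If $\beta:A\to A'$ is an order embedding and $a,b\in A'$, then the homomorphism $A[s]\to A'[s]$ that extends $\beta$ and sends $s$ to $asb$ is an order embedding.
\end{lemma}

We begin by deriving the theorem from the lemma.

\begin{proof}[Proof of Theorem \ref{letters}]
For a nonempty finite chain $Y$ put $Y^-=Y\setminus\{\max Y\}$. Starting from $A[\emptyset]=A$, order $A[Y]=A[Y^-][s_{\max Y}]$ recursively by Lemma \ref{oneletter}.

We show by induction on $|Y'|$ that every layer map $\theta:A[Y]\to A[Y']$ between finite chains is an order embedding. This is clear for $Y'=\emptyset$. If $\max Y'\notin\sigma(Y)$, then $\theta$ is a layer map to $A[Y'^-]$ followed by the inclusion in $A[Y']$, and both are order embeddings. Otherwise $\sigma(\max Y)=\max Y'$. Then $\theta$ restricts to a layer map $\beta:A[Y^-]\to A[Y'^-]$, which is an order embedding by induction, and Lemma \ref{oneletter} applies.

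Inclusions are layer maps. Hence the orders on the groups $A[Y]$, for finite $Y\subset X$, are compatible, and they define an order on their union $A[X]$. A layer map of $A[X]$ restricts to layer maps $A[Y]\to A[\sigma(Y)]$, so it preserves this order.
\end{proof}

For Lemma \ref{oneletter} we need a functorial order on free products. Such orders go back to Bergman \cite{Bergman}; see also \cite{Rolfsen,AR}. We include a short proof of the version used below.

\begin{lemma}\label{natural}
To every family $(B_i)_{i\in I}$ of ordered groups indexed by a chain one can assign an order on $\ast_{i\in I}B_i$, extending the orders of the factors, with the following property. A strictly increasing map $\sigma:I\to I'$ and order embeddings $B_i\to B'_{\sigma(i)}$ induce an order embedding of the free products.
\end{lemma}

\begin{proof}
Order the direct sum $P=\bigoplus_iB_i$ by the sign of the nontrivial coordinate of greatest index. The kernel of the retraction $P[I]\to P$ is free on the elements $ps_ip^{-1}$. So $P[I]=F(I\times P)\rtimes P$, where $P$ acts by left translation on the second coordinate. This action preserves the lexicographic order on $I\times P$, and hence the Magnus order on $F(I\times P)$. Order $P[I]$ lexicographically.

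Send $b\in B_i$ to $s_ibs_i^{-1}$. By the normal form in $P\ast F(I)$, this embeds $\ast_iB_i$ in $P[I]$. The induced order extends that of $B_i$, because $s_ibs_i^{-1}$ retracts to $b$. Finally, maps as in the statement induce strictly increasing maps $P\to P'$ and $I\times P\to I'\times P'$. They therefore induce an order embedding $P[I]\to P'[I']$, which restricts to the given map of free products.
\end{proof}

\begin{proof}[Proof of Lemma \ref{oneletter}]
Put $A_i=s^iAs^{-i}$ for $i\in\Z$, with the order transported from $A$. Then
\begin{equation*}
A[s]=N\rtimes\langle s\rangle,\qquad N=\mathop{\ast}_{i\in\Z}A_i .
\end{equation*}
For $m\leq n$ let $N_{m,n}=A_m\ast\dots\ast A_n$.

\medskip
\textbf{The order.} We order $N_{m,n}$ by induction on $n-m$, starting from $N_{m,m}=A_m$. For $n>m$, the retraction $N_{m,n}\to N_{m,n-1}$ that kills $A_n$ has kernel
\begin{equation*}
K_{m,n}=\mathop{\ast}_{w\in N_{m,n-1}}wA_nw^{-1}.
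\end{equation*}
The index set $N_{m,n-1}$ is already a chain, and each factor has the order transported from $A_n$. Order $K_{m,n}$ by Lemma \ref{natural}. Conjugation by $u\in N_{m,n-1}$ acts on the indices by the increasing map $w\mapsto uw$ and respects the orders of the factors. So it preserves the order of $K_{m,n}$, and we order $N_{m,n}=K_{m,n}\rtimes N_{m,n-1}$ lexicographically.

The inclusion $N_{m,n-1}\subset N_{m,n}$ preserves the order by construction. So does $N_{m+1,n}\subset N_{m,n}$, by induction on $n$. For $n=m+1$ it is the inclusion of the factor of $K_{m,n}$ with index $1$. For larger $n$ it commutes with the retractions, and on their kernels it is induced by the increasing inclusion of index sets $N_{m+1,n-1}\subset N_{m,n-1}$.

We therefore obtain an order on $N$. Conjugation by $s$ carries the construction for $N_{m,n}$ to that for $N_{m+1,n+1}$, so it preserves this order. Give $A[s]$ the lexicographic order with $s>1$. It extends the order of $A=A_0$.

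\medskip
\textbf{Changing the group $A$.} Let $\beta:A\to A'$ be an order embedding, and extend it by $s\mapsto s$. The extension commutes with all the retractions. By Lemma \ref{natural} and induction on $n-m$, it is an order embedding on each $N_{m,n}$. Hence it is an order embedding on $A[s]$.

\medskip
\textbf{Multiplying $s$ on the left.} Let $a\in A$, and let $\lambda_a$ be the automorphism of $A[s]$ that fixes $A$ pointwise and sends $s$ to $as$. For $i\geq0$ we have
\begin{equation*}
(as)^i=u_is^i,\qquad u_i=a\,(sas^{-1})\cdots(s^{i-1}as^{1-i}),
\end{equation*}
where $u_0=1$ and $u_i\in N_{0,i-1}$ for $i>0$. Thus $\lambda_a(g)=u_igu_i^{-1}$ for $g\in A_i$. It follows that $\lambda_a$ maps each $N_{0,n}$ to itself and commutes with the retraction $N_{0,n}\to N_{0,n-1}$.

On $N_{0,0}$ the map $\lambda_a$ is the identity. Suppose it preserves the order of $N_{0,n-1}$. For $w\in N_{0,n-1}$ and $g\in A_n$,
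\begin{equation*}
\lambda_a(wgw^{-1})=\bigl(\lambda_a(w)u_n\bigr)\,g\,\bigl(\lambda_a(w)u_n\bigr)^{-1}.
\end{equation*}
The map $w\mapsto\lambda_a(w)u_n$ is strictly increasing. By Lemma \ref{natural}, $\lambda_a$ preserves the order of $K_{0,n}$, and so that of $N_{0,n}$.

Every element of $N$ is conjugate by a power of $s$ into some $N_{0,n}$, and conjugate elements have the same sign. So $\lambda_a$ preserves signs on $N$. It also preserves the exponent sum of $s$. Hence it is an order embedding of $A[s]$.

\medskip
\textbf{Multiplying $s$ on the right.} Let $b\in A$. First apply the automorphism that fixes $s$ and sends $g\in A$ to $bgb^{-1}$. Then apply $\lambda_b$, and then the inner automorphism $w\mapsto b^{-1}wb$. All three preserve the order. Their composite fixes $A$ pointwise and sends $s$ to $sb$.

The homomorphism in the statement is a composite of maps of the three kinds just treated.
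\end{proof}

\section{Layered realization of a graph of groups}\label{sec:4}

Let $G$ be the fundamental group of a graph of groups, and let $\varphi:G\to Q$ be a homomorphism that is injective on every edge group. We also write $\varphi$ for its composite with the quotient map $\Pi\to G$. Put
\begin{equation*}
A=\mathop{\ast}_vG_v,\qquad C_e=\varphi(\iota_e(G_e))\leq Q .
\end{equation*}
Since $\varphi\iota_e$ is injective, there are homomorphisms $\alpha_e,\omega_e:C_e\to A$ given by
\begin{equation*}
\alpha_e(\varphi\iota_e(g))=\iota_e(g),\qquad \omega_e(\varphi\iota_e(g))=\tau_e(g),\qquad g\in G_e .
\end{equation*}

Our set of \textbf{layers} is the disjoint union $X=\bigsqcup_eQ/C_e$, on which $Q$ acts by left multiplication. For $x\in Q/C_e$ choose a representative $h_x\in x$, taking $h_x=1$ for $x=C_e$. The elements
\begin{equation*}
\kappa(q,x)=h_{qx}^{-1}\,q\,h_x\in C_e,\qquad q\in Q,
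\end{equation*}
satisfy the cocycle identity $\kappa(rq,x)=\kappa(r,qx)\,\kappa(q,x)$.

Let $W=A[X]$. For $q\in Q$ let $\theta_q$ be the endomorphism of $W$ that fixes $A$ pointwise and satisfies
\begin{equation}\label{theta}
\theta_q(s_x)=\alpha_e(\kappa(q,x))^{-1}\;s_{qx}\;\omega_e(\kappa(q,x)),\qquad x\in Q/C_e .
\end{equation}
Then $\theta_1$ is the identity, and the cocycle identity gives $\theta_r\theta_q=\theta_{rq}$. So $Q$ acts on $W$ by automorphisms, and we can form
\begin{equation*}
E=W\rtimes Q .
\end{equation*}
Write $s_e$ for the letter of the layer $C_e\in Q/C_e$. In $E$, the subgroups $A$ and $Q$ commute, and
\begin{equation}\label{conj}
s_x=h_xs_eh_x^{-1},\qquad cs_ec^{-1}=\alpha_e(c)^{-1}s_e\,\omega_e(c)\qquad(x\in Q/C_e,\ c\in C_e).
\end{equation}
In particular, $E$ is generated by $A$, $Q$ and the letters $s_e$.

\begin{remark}
If the left factor in \eqref{theta} is omitted, then $\theta_q(s_x)s_x^{-1}$ becomes $s_{qx}\,\omega_e(\kappa(q,x))\,s_x^{-1}$. This is the form of the elements by which a group acts on its layers in \cite{DM}. Letting a stable letter conjugate the graphs of two homomorphisms inside a direct product, as $s_e$ does in \eqref{conj}, is a device from Higman's embedding theorem \cite{Hig61}.
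\end{remark}

\begin{theorem}\label{realization}
The group $G$ embeds in $E$.
\end{theorem}

\begin{proof}
It suffices to embed the path group $\Pi$. Define
\begin{equation*}
\Psi(a)=a\,\varphi(a)\quad(a\in A),\qquad \Psi(t_e)=s_e\,\varphi(t_e).
\end{equation*}
Since $A$ and $Q$ commute in $E$, the first formula defines a homomorphism on $A$. Let $g\in G_e$ and $c=\varphi\iota_e(g)$. Using \eqref{conj}, we get
\begin{align*}
\Psi(\iota_e(g))\,\Psi(t_e)&=\alpha_e(c)\,c\,s_e\,\varphi(t_e)=s_e\,\omega_e(c)\,\varphi(\iota_e(g)\,t_e),\\
\Psi(t_e)\,\Psi(\tau_e(g))&=s_e\,\varphi(t_e)\,\omega_e(c)\,\varphi(\tau_e(g))=s_e\,\omega_e(c)\,\varphi(t_e\,\tau_e(g)).
\end{align*}
The right-hand sides agree by \eqref{path}. So $\Psi$ is a homomorphism $\Pi\to E$.

Now let $\rho:W\to\Pi$ be the natural map on $A$, and let it send $s_x$ to $t_e$ for every $x\in Q/C_e$. By \eqref{path} we have $\alpha_e(c)^{-1}t_e\,\omega_e(c)=t_e$ for all $c\in C_e$. Hence $\rho\theta_q=\rho$ for all $q\in Q$, and $\rho$ extends to a homomorphism $E\to\Pi$ that kills $Q$. The composite $\rho\Psi$ fixes every generator of $\Pi$, so $\Psi$ is injective.
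\end{proof}

\begin{proof}[Proof of Theorem \ref{comb}]
Let $\varphi:G\to Q$ be the given homomorphism. The group $A$ is a free product of bi-orderable groups; fix an order on it. Choose a $Q$-invariant linear order on each $Q/C_e$ and any linear order on the set of edges. Then $X$, as an ordered sum, is a chain on which $Q$ acts by increasing bijections.

By \eqref{theta}, each $\theta_q$ is a layer map. So $Q$ preserves the order on $W$ given by Theorem \ref{letters}, and $E$ is bi-orderable by Proposition \ref{basic}. By Theorem \ref{realization}, so is $G$.
\end{proof}

\section{Ordering 3-manifold groups}\label{sec:5}

We use the following standard covering result; see \cite[Lemma 2.1]{KL} and \cite{LW}.

\begin{lemma}\label{cover}
Every graph manifold has a finite cover that is obtained by gluing finitely many pieces $\Sigma_v\times S^1$ along their boundary tori, where
\begin{enumerate}
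\item each $\Sigma_v$ is a compact connected orientable surface of positive genus with nonempty boundary;
\item in each gluing torus, the $S^1$-fibres coming from the two sides are not parallel.
\end{enumerate}
\end{lemma}

The gluing pattern is a finite connected graph. If it has a loop, pass to the cover of the manifold induced by the bipartite double cover of the graph. This preserves conditions 1 and 2, so we may also assume that
\begin{enumerate}[start=3]
\item no piece is glued to itself.
\end{enumerate}

For a finite-dimensional rational vector space $Z$, let $H(Z)$ be the Heisenberg group $\Q\times Z\times Z$ with multiplication
\begin{equation}\label{heis}
(x,y,z)(x',y',z')=(x+x',\;y+y',\;z+z'+xy').
\end{equation}
It is torsion-free and nilpotent of class at most two. We identify $Z$ with the central subgroup $\{(0,0,z)\}$. Every $z\in Z$ is a commutator:
\begin{equation}\label{commutator}
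[(1,0,0),(0,z,0)]=(0,0,z).
\end{equation}

\begin{definition}
A group $G$ is of \textbf{Heisenberg type} if it is the fundamental group of a finite graph of groups with finitely generated residually torsion-free nilpotent vertex groups, and there is a homomorphism $\varphi:G\to H(Z)$, for some $Z$, such that for every edge $e$
\begin{enumerate}[label=(\alph*)]
\item\label{ha} $\varphi$ maps $G_e$ injectively onto a subgroup $C_e$ of $Z$;
\item\label{hb} the group $\varphi(G)/C_e$ is torsion-free.
\end{enumerate}
\end{definition}

\begin{theorem}\label{virtheis}
The fundamental group of a graph manifold is virtually of Heisenberg type.
\end{theorem}

\begin{proof}
Pass to a cover satisfying conditions 1--3, and let $G$ be its fundamental group. It splits as a finite graph of groups with edge groups $\Z^2$ and vertex groups $G_v=\pi_1(\Sigma_v)\times\langle f_v\rangle$. Here
\begin{equation}\label{surface}
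\pi_1(\Sigma_v)=\langle a_1,b_1,\dots,a_m,b_m,d_1,\dots,d_k\mid [a_1,b_1]\cdots[a_m,b_m]=d_1\cdots d_k\rangle
\end{equation}
is free, $m\geq1$, and the groups of the edges $e_1,\dots,e_k$ at $v$ are identified with the subgroups $\langle d_j,f_v\rangle$.

\medskip
\textbf{Condition \ref{ha}.} Let $Z$ have one basis vector $z_v$ for each vertex $v$. Suppose that $e$ joins $v$ and $w$. The fibres $f_v$ and $f_w$ form a basis of $G_e\otimes\Q$ by condition 2, and $v\neq w$ by condition 3. So there is a unique homomorphism
\begin{equation*}
\mu_e:G_e\to Z,\qquad \mu_e(f_v)=z_v,\quad\mu_e(f_w)=z_w,
\end{equation*}
and it is injective.

At a vertex $v$ put $\zeta_v=\sum_j\mu_{e_j}(d_j)\in Z$, and define
\begin{equation*}
\varphi(f_v)=z_v,\quad\varphi(d_j)=\mu_{e_j}(d_j),\quad\varphi(a_1)=(1,0,0),\quad\varphi(b_1)=(0,\zeta_v,0).
\end{equation*}
Send the remaining $a_i,b_i$ to $1$. The relation in \eqref{surface} holds by \eqref{commutator}, and $\varphi(f_v)$ is central. So $\varphi$ is a homomorphism on $G_v$.

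On each edge group $G_e$, the maps from the two adjacent vertex groups both restrict to $\mu_e$. Sending every $t_e$ to $1$ therefore gives a homomorphism $\varphi:G\to H(Z)$ that satisfies \ref{ha}.

\medskip
\textbf{Condition \ref{hb}.} Let $Q=\varphi(G)$. Each $Q/C_e$ is a finitely generated nilpotent group, so it has a torsion-free normal subgroup of finite index. Let $Q_1\leq Q$ be the intersection of the preimages of these subgroups over the finitely many edges. Then $Q_1$ is normal of finite index, and $Q_1/(Q_1\cap C_e)$ is torsion-free for every $e$.

Put $G_1=\varphi^{-1}(Q_1)$. Its action on the Bass--Serre tree of $G$ presents it as the fundamental group of a finite graph of groups. The vertex groups are $G$-conjugates of the groups $G_1\cap G_v$. They have finite index in products of a finitely generated free group with $\Z$, so they are finitely generated and residually torsion-free nilpotent. The edge groups are $G$-conjugates of the groups $G_1\cap G_e$. Since $C_e$ is central, $\varphi$ maps each of them injectively onto the corresponding $Q_1\cap C_e$. Thus $G_1$ is of Heisenberg type.
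\end{proof}

\begin{corollary}\label{graphord}
Every group of Heisenberg type is bi-orderable. In particular, graph manifold groups are virtually bi-orderable.
\end{corollary}

\begin{proof}
The vertex groups are bi-orderable. So are $Q=\varphi(G)$ and $Q/C_e$, being torsion-free nilpotent. An order on the group $Q/C_e$ is invariant under left multiplication by $Q$, so $C_e$ is relatively convex. Apply Theorem \ref{comb}.
\end{proof}

We now assemble the answer to Question \ref{q1}. For geometrization and the other facts about $3$-manifolds used here, see \cite{AFW}.

\begin{proof}[Proof of Theorem \ref{main}]
Virtual bi-orderability passes to subgroups and to finite-index overgroups. A manifold with boundary is a retract of its double, so we may assume that $M$ is closed. After passing to a double cover we may assume that it is orientable.

The group $\pi_1(M)$ is then the free product of the groups $\Gamma_1,\dots,\Gamma_r$ of the prime summands. Suppose that each $\Gamma_i$ has a bi-orderable subgroup $\Lambda_i$ of finite index, which we may take normal. By the Kurosh subgroup theorem, the kernel of $\pi_1(M)\to\prod_i\Gamma_i/\Lambda_i$ is a free product of conjugates of the $\Lambda_i$ and a free group. So it is bi-orderable. We may therefore assume that $M$ is prime. Geometrization leaves four cases.

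Case 1: $M$ is hyperbolic or has a hyperbolic JSJ piece. By Theorem \ref{special} and \cite{DK}, $\pi_1(M)$ is virtually residually torsion-free nilpotent.

Case 2: $M$ is Seifert fibred. Either $\pi_1(M)$ is virtually cyclic, or a finite cover is an oriented circle bundle over a closed orientable surface $\Sigma$ of positive genus. The group of such a bundle is
\begin{equation*}
\Gamma=\langle a_i,b_i,f\mid f\text{ central},\ \textstyle\prod_i[a_i,b_i]=f^k\rangle
\end{equation*}
for some $k\in\Z$. Map it to $H(\Q)$ by $f\mapsto(0,0,1)$, $a_1\mapsto(1,0,0)$, $b_1\mapsto(0,k,0)$, sending the other generators to $1$. This map is injective on $\langle f\rangle$, so $\Gamma$ embeds in $\pi_1(\Sigma)\times H(\Q)$. Since $\pi_1(\Sigma)$ is residually free \cite{Bau}, the group $\Gamma$ is residually torsion-free nilpotent.

Case 3: $M$ is a Sol manifold. Then $\pi_1(M)$ is virtually $\Z^2\rtimes_B\Z$, where $B$ has positive irrational eigenvalues. An eigenvector of the transpose of $B$ embeds $\Z^2$ in $\R$ so that $B$ acts by a positive scalar. Proposition \ref{basic} gives an order.

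Case 4: $M$ is a graph manifold. This is Corollary \ref{graphord}.
\end{proof}

\section{Finding nilpotent quotients}\label{sec:6}

Here we use the group $E$ of Section \ref{sec:4} again. Instead of ordering its letters, we substitute for them unitriangular matrices that depend polynomially on the layer. The idea of solving the edge relations in a group of functions is in the spirit of Higman's treatment of amalgams of $p$-groups \cite{Hig64}.

\begin{theorem}\label{heisnil}
Every group of Heisenberg type is residually torsion-free nilpotent.
\end{theorem}

\begin{proof}
Let $G$ and $\varphi:G\to H=H(Z)$ be as in the definition, and let $Q=\varphi(G)$. By Theorem \ref{realization} it suffices to treat $E=W\rtimes Q$. Elements outside $W$ survive in $Q$, so fix $w\in W\setminus\{1\}$.

We have $w\in A[Y]$ for some finite $Y\subset X$. The group $A[Y]$ is finitely generated and, by Proposition \ref{basic}, residually torsion-free nilpotent. Finitely generated torsion-free nilpotent groups embed in unitriangular groups over $\Z$. So there is a homomorphism
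\begin{equation*}
\pi_0:A[Y]\to\UT_n(\Q),\qquad\pi_0(w)\neq1 .
\end{equation*}

\medskip
\textbf{Extending $\pi_0$ to all layers.} Regard $H$ as the vector space $\Q\oplus Z\oplus Z$. For $q\in H$ and $c\in Z$ we have $qc=q+c$. Fix an edge $e$, let $Z_e\subset Z$ be the rational span of $C_e$, and choose a linear projection $\ell:H\to Z_e$.

Since $C_e$ is abelian, the map $c\mapsto\log\pi_0(\alpha_e(c))$ is additive and its values commute. Extend it linearly to $Z_e$ and exponentiate. This gives a homomorphism $\hat\alpha:Z_e\to\UT_n(\Q)$ that has polynomial entries and extends $\pi_0\alpha_e$. Define $\hat\omega$ from $\pi_0\omega_e$ in the same way.

For a map $p:\ker\ell\to\UT_n(\Q)$ with polynomial entries, put
\begin{equation*}
S_e(q)=\hat\alpha(\ell(q))^{-1}\;p(q-\ell(q))\;\hat\omega(\ell(q)),\qquad q\in H .
\end{equation*}
The entries of $S_e$ are polynomials, and
\begin{equation}\label{equiv}
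S_e(qc)=\pi_0(\alpha_e(c))^{-1}\,S_e(q)\,\pi_0(\omega_e(c)),\qquad c\in C_e .
\end{equation}

The points $h_x-\ell(h_x)$, for $x\in Q/C_e$, are pairwise distinct. Indeed, if two of them coincide then $h_x^{-1}h_{x'}\in Z_e$. A positive power of this element lies in $C_e$, so $x=x'$ by \ref{hb}. By polynomial interpolation we can therefore choose $p$ so that
\begin{equation*}
S_e(h_x)=\pi_0(s_x)\qquad\text{for all }x\in Y\cap Q/C_e .
\end{equation*}

Do this for each edge. Define $\pi:W\to\UT_n(\Q)$ to be $\pi_0$ on $A$ and to send $s_x$ to $S_e(h_x)$ for $x\in Q/C_e$. Then $\pi$ extends $\pi_0$, so $\pi(w)\neq1$. Writing $q\in Q$ as $h_xc$ with $c\in C_e$, we obtain from \eqref{conj} and \eqref{equiv} that
\begin{equation}\label{polyletter}
\pi(qs_eq^{-1})=S_e(q),\qquad q\in Q .
\end{equation}

\medskip
\textbf{A unipotent representation.} The group $E$ acts linearly on the functions $f=(f_1,\dots,f_n):Q\to\Q^n$ by
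\begin{equation*}
(u\cdot f)(q)=\pi(quq^{-1})f(q),\qquad(r\cdot f)(q)=f(qr),\qquad u\in W,\ r\in Q .
\end{equation*}
An element of $A$ acts as a constant unitriangular matrix. By \eqref{polyletter}, $s_e$ acts as multiplication by $S_e$.

Give weight $1$ to the coordinates of $x$ and $y$ in \eqref{heis}, and weight $2$ to those of $z$. Let $\Pol_d$ be the space of restrictions to $Q$ of the polynomials of weighted degree at most $d$, with $\Pol_{-1}=0$. These spaces are finite-dimensional, and $\Pol_d\Pol_{d'}\subset\Pol_{d+d'}$. By \eqref{heis}, right translation by an element of $Q$ changes a function in $\Pol_d$ by a function in $\Pol_{d-1}$.

There are finitely many edges, so some $\Pol_D$ contains all entries of all the $S_e$. Put
\begin{equation*}
V=\{f:\ f_i\in\Pol_{D(n-i)}\text{ for }1\leq i\leq n\}.
\end{equation*}
This finite-dimensional space is preserved by $A$, by $Q$ and by each $s_e$, and hence by $E$. Consider the subspaces
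\begin{equation*}
V_{i,d}=\{f\in V:\ f_i\in\Pol_d\text{ and }f_j=0\text{ for }j>i\},\qquad -1\leq d\leq D(n-i).
\end{equation*}
They form a flag from $V_{1,-1}=0$ to $V_{n,0}=V$, with $V_{i,D(n-i)}=V_{i+1,-1}$.

Let $f\in V_{i,d}$ with $d\geq0$. If $g\in A$ or $g=s_e$, then $g\cdot f-f\in V_{i,-1}$. If $g\in Q$, then $g\cdot f-f\in V_{i,d-1}$. So $E$ acts trivially on the successive quotients of the flag, and its image in $\mathrm{GL}(V)$ is torsion-free nilpotent.

Finally, $V$ contains the constant functions, and $(w\cdot f)(1)=\pi(w)f(1)$. Hence $w$ acts nontrivially on $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nilmain}]
Suppose that no prime summand is a Sol manifold. The group of each summand is then virtually residually torsion-free nilpotent. This was shown in Cases 1 and 2 of the proof of Theorem \ref{main}, and in Case 4 it follows from Theorems \ref{virtheis} and \ref{heisnil}. The Kurosh argument in that proof, together with Proposition \ref{basic}, gives the same conclusion for $\pi_1(M)$.

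Conversely, suppose that there is a Sol summand. Every subgroup of finite index in $\pi_1(M)$ then contains a group $\Z^2\rtimes_B\Z$ with $\det(B-1)\neq0$. Each term of the lower central series of this group contains $(B-1)^k\Z^2$ for some $k$, which has finite index in $\Z^2$. So $\Z^2$ dies in every torsion-free nilpotent quotient.
\end{proof}

For plumbed manifolds with base surfaces of positive genus, no cover is needed.

\begin{corollary}
Let $M$ be a closed $3$-manifold glued from pieces satisfying conditions 1--3 of Section \ref{sec:5}. Suppose that in every gluing torus the two fibres have intersection number $\pm1$. Then $\pi_1(M)$ is residually torsion-free nilpotent, and in particular bi-orderable.
\end{corollary}

\begin{proof}
The fibres $f_v,f_w$ now generate $G_e$. So the homomorphism $\varphi$ in the proof of Theorem \ref{virtheis} takes values in the subgroup of $H(Z)$ whose coordinates are integers, and $C_e=\Z z_v\oplus\Z z_w$. The quotient of that subgroup by $C_e$ is torsion-free. Thus $\pi_1(M)$ is itself of Heisenberg type, and Theorem \ref{heisnil} applies.
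\end{proof}

\end{document}
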